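\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{{\overline{X}}}
\newcommand{\V}{{\overline{V}}}
\newcommand{\Z}{{\overline{Z}}}
\DeclareMathOperator{\law}{law}

\begin{document}

\title{Stochastic Mean-Field Limit for Non-Lipschitz Forces:\\
A Short Pathwise Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bolley, Ca\~nizo and Carrillo on
the mean-field limit of noisy swarming models whose forces are not
globally Lipschitz. The two convergence rates in that theorem are both
deduced from one linear Gronwall inequality, which holds path by path for
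a distance that weights positions more than velocities. The conclusion is
also stronger: under the weaker of their two moment hypotheses, the mean
square error for $N$ particles is at most $CN^{-1}e^{Ct\sqrt{\ln N}}$.
\end{abstract}

\section{Introduction}

Flocks and schools are often modelled by large systems of particles that
accelerate in response to one another and are perturbed by noise. Two
standard examples are the alignment model of Cucker and Smale \cite{CS}
and the self-propulsion model of D'Orsogna et al.\ \cite{DCBC}. When the
number $N$ of individuals is large, one would like to replace the system
by a kinetic equation and to know the size of the error.

For globally Lipschitz forces, the coupling method \cite{Szn} gives a
mean square error of order $1/N$. The two models above are not of this
kind, since their Lipschitz constants grow with the velocity. Bolley,
Ca\~nizo and Carrillo \cite[Theorem~1.1]{BCC} covered both of them by
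truncating the velocities and using exponential moments. They obtained the
rate $N^{-e^{-Ct}}$, and the rate $N^{-1+\epsilon}$ under a further moment
hypothesis. Their argument is the one reviewed in
\cite[Section~3.1.2]{CD}, and we know of no other proof in the same
generality. A related argument, based on truncation and Osgood's lemma, is
used in \cite{Erny} for equations with jumps. For the Cucker--Smale model
without noise, the rate $1/N$ is known when the velocities are bounded
\cite{NP,GV}; unbounded velocities are studied in \cite{HW}.

The purpose of this note is to prove the whole of \cite[Theorem~1.1]{BCC}
more simply. We treat the $N$ particles as one second-order equation,
whose Lipschitz constant in position is controlled by the fastest of $N$
independent particles and is therefore of order $\ln N$ at most. In a
second-order equation, perturbations grow at a rate given by the
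\emph{square root} of this constant, so the loss is smaller than any power
of $N$. To capture this we weight positions by a factor of order
$\sqrt{\ln N}$. This weight is due to Lazarovici and Pickl \cite{LP}, who
used it to derive the Vlasov--Poisson system from particles with a
cut-off; see \cite{Laz,Iac} for versions in Wasserstein distance. Our
contribution is to show that, combined with one truncation of the maximal
speed, it makes the nonlinear part of the argument of \cite{BCC} and the
further moment hypothesis unnecessary.

The next two subsections contain the statement, a comparison of the two
proofs, and some examples and variants. The proof is in
Section~\ref{sec:limit}. Section~\ref{sec:sym} justifies, for
completeness, the usual symmetry properties of the coupling.

\subsection{Main result}

Let $F,H:\R^{2d}\to\R^d$ be Borel functions. We study the processes
$Z^i=(X^i,V^i)$, $1\le i\le N$, solving
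\begin{equation}\label{eq:sys}
\begin{cases}
dX^i_t=V^i_t\,dt,\\
\displaystyle dV^i_t=\sqrt2\,dB^i_t-F(Z^i_t)\,dt
-\frac1N\sum_{j=1}^N H(Z^i_t-Z^j_t)\,dt .
\end{cases}
\end{equation}
The initial data $Z^i_0$ have a common law $f_0$, the $B^i$ are standard
Brownian motions in $\R^d$, and all of these are independent. The same
data drive the nonlinear processes $\Z^i=(\X^i,\V^i)$:
\begin{equation}\label{eq:nl}
\begin{cases}
d\X^i_t=\V^i_t\,dt,\\
d\V^i_t=\sqrt2\,dB^i_t-F(\Z^i_t)\,dt-H*f_t(\Z^i_t)\,dt,\\
\Z^i_0=Z^i_0,\qquad f_t=\law(\Z^i_t),
\end{cases}
\end{equation}
where $H*f_t(z)=\int H(z-z')\,df_t(z')$. The kinetic equation associated
with \eqref{eq:nl} is
\[
\partial_tf_t+v\cdot\nabla_xf_t
=\Delta_vf_t+\nabla_v\cdot\big((F+H*f_t)f_t\big).
\]
As in \cite{BCC}, we use that the $\Z^i$ are independent and that the law
of the pair $(Z^i,\Z^i)$ does not depend on $i$ (see
Section~\ref{sec:sym}).

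\begin{thm}\label{thm:main}
Let $A,L,p,a,T>0$. Suppose that $H(-z)=-H(z)$ for all $z$, and that both
$G=F$ and $G=H$ satisfy
\begin{align}
-(v-w)\cdot\big(G(x,v)-G(x,w)\big)&\le A\,|v-w|^2,\label{hyp:v}\\
|G(x,v)-G(y,v)|&\le L\min\{|x-y|,1\}\,(1+|v|^p)\label{hyp:x}
\end{align}
for all $x,y,v,w\in\R^d$. Suppose that \eqref{eq:sys} and \eqref{eq:nl}
have solutions on $[0,T]$, with
\begin{equation}\label{hyp:mom}
M:=\sup_{0\le t\le T}\Big\{\int_{\R^{4d}}|H(z-z')|^2\,df_t(z)\,df_t(z')
+\int_{\R^{2d}}e^{a|v|^p}\,df_t(x,v)\Big\}<\infty .
\end{equation}
Then there is a constant $C=C(A,L,p,a,T,M)$ such that
\begin{equation}\label{eq:main}
\alpha(t):=\E\big[|X^i_t-\X^i_t|^2+|V^i_t-\V^i_t|^2\big]
\le\frac CN\,e^{Ct\sqrt{\ln N}}
\end{equation}
for all $N\ge1$, $1\le i\le N$ and $0\le t\le T$. Consequently, there are
constants $C'$ and $C_\epsilon$, independent of $N$ and $t$, such that
\begin{equation}\label{eq:rates}
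\alpha(t)\le\frac{C'}{N^{e^{-C't}}}
\qquad\text{and}\qquad
\alpha(t)\le\frac{C_\epsilon}{N^{1-\epsilon}}
\quad\text{for every }0<\epsilon<1 .
\end{equation}
\end{thm}

The bounds \eqref{eq:rates} are the two conclusions of
\cite[Theorem~1.1]{BCC}. That theorem also assumes a second moment in
position and, for the second bound, an exponential moment of some order
$p'>p$. Neither is needed here. Propagation of chaos follows in the usual
way: the squared Wasserstein distance $W_2^2$ between the law of $k$
particles and $f_t^{\otimes k}$ is at most $k\,\alpha(t)$.

Let us explain where the proof becomes simpler. In \cite{BCC} expectations
are taken from the start. The terms in $F$ and in $H$ are then truncated
separately, each by means of the Young, Cauchy--Schwarz and Markov
inequalities and moments of order $4p$. The outcome is
\[
\alpha'\le C(1+r)\,\alpha+Ce^{-r}+C/N\qquad\text{for all }r>0 .
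\]
The natural choice $r=\ln N$ gives only $N^{Ct-1}$, which is useless for
$t\ge1/C$. The first rate is therefore obtained by proving an a priori
bound on $\alpha$, letting $r$ depend on $\alpha(t)$, and solving the
resulting logarithmic differential inequality by an $N$-dependent change
of unknown. The second rate requires another pass through the estimates.

Below there is one truncation, at a fixed level, and one linear
inequality. Expectations are taken only after this inequality has been
integrated. Three ingredients are kept from earlier work: the coupling and
the variance computation of \cite{Szn}, the symmetrization of the odd
kernel as in \cite{Mal,BCC}, and the idea from \cite{BCC} of controlling
large velocities by exponential moments.

\subsection{Examples and variants}\label{sec:ex}

The Cucker--Smale model has $F=0$ and $H(x,v)=(1+|x|^2)^{-\gamma}v$ with
$\gamma\ge0$; it satisfies \eqref{hyp:v}--\eqref{hyp:x} with $p=1$. The
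model of D'Orsogna et al.\ has $F(x,v)=(c_1|v|^2-c_2)v$ with $c_1,c_2>0$
and $H(x,v)=\nabla U(x)$, where $U$ is even and $\nabla U$ is bounded and
Lipschitz; here any $p>0$ will do. Sufficient conditions for the existence
of solutions satisfying \eqref{hyp:mom} are the subject of a separate
result, \cite[Theorem~1.2]{BCC}, which we neither use nor reprove.

The following two variants are proved in Remark~\ref{rem:var}.
\begin{itemize}
\item[{\bf V1.}] If \eqref{hyp:mom} holds with $e^{a|v|^q}$ in place of
$e^{a|v|^p}$ for some $q>0$, then \eqref{eq:main} holds with
$(\ln N)^{p/(2q)}$ in place of $\sqrt{\ln N}$, and $C$ depending also on
$q$. Thus the rate $N^{-1+\epsilon}$ requires only $q>p/2$.
\item[{\bf V2.}] As in \cite{BCC}, the kernel $H$ need not be odd if
$|H(x,v)-H(x,w)|\le A|v-w|$ for all $x,v,w$.
\end{itemize}

\section{Mean-field limit: proof}\label{sec:limit}

We write $X=(X^1,\dots,X^N)$, and similarly for the other processes. On
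$(\R^d)^N$ we use the scalar product
$\langle v,w\rangle=\frac1N\sum_iv^i\cdot w^i$ and its norm $\|\cdot\|$.
Time indices are mostly omitted.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $b=(b^i)$ and $\xi=(\xi^i)$ by
\begin{align*}
b^i(X,V)&=F(X^i,V^i)+\frac1N\sum_{j=1}^NH(X^i-X^j,V^i-V^j),\\
\xi^i&=\frac1N\sum_{j=1}^N\big(H(\Z^i-\Z^j)-H*f_t(\Z^i)\big).
\end{align*}
The noise cancels in $x=X-\X$ and $v=V-\V$. Almost surely these paths are
absolutely continuous, start from $0$, and satisfy for almost every $t$
\begin{equation}\label{eq:diff}
x'=v,\qquad
v'=-\big[b(X,V)-b(X,\V)\big]-\big[b(X,\V)-b(\X,\V)\big]-\xi .
\end{equation}

\medskip\noindent
{\it Step 1.- The two brackets:}
Let $D^{ij}=H(X^i-X^j,V^i-V^j)-H(X^i-X^j,\V^i-\V^j)$. Since $H$ is odd,
$D^{ji}=-D^{ij}$, and \eqref{hyp:v} gives
\[
-\frac1{N^2}\sum_{i,j}v^i\cdot D^{ij}
=-\frac1{2N^2}\sum_{i,j}(v^i-v^j)\cdot D^{ij}
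\le\frac A{2N^2}\sum_{i,j}|v^i-v^j|^2\le A\|v\|^2 .
\]
Adding \eqref{hyp:v} for $F$, we get
\begin{equation}\label{eq:bv}
-\big\langle v,\,b(X,V)-b(X,\V)\big\rangle\le2A\|v\|^2 .
\end{equation}
Next let $S=\max_i|\V^i|^p$, so that $|\V^i-\V^j|^p\le2^pS$. By
\eqref{hyp:x}, the $i$-th component of the second bracket has length at
most $2^pL(1+S)$ times
\[
\min\{|x^i|,1\}+\frac1N\sum_j\min\{|x^i-x^j|,1\}
\le\min\{2|x^i|+\|x\|,\,2\}.
\]
Hence, with $K=3\cdot2^pL$,
\begin{equation}\label{eq:bx}
\|b(X,\V)-b(\X,\V)\|\le K(1+S)\min\{\|x\|,1\}.
\end{equation}

\medskip\noindent
{\it Step 2.- A linear inequality along each path:}
Fix $R\ge0$ and put $\lambda=\sqrt{1+K(1+R)}$. As $S\le R+(S-R)_+$, the
right-hand side of \eqref{eq:bx} is at most $\lambda^2\|x\|+K(S-R)_+$.
So \eqref{eq:diff}--\eqref{eq:bx} give, for almost every $t$,
\[
\|x\|'\le\|v\|,\qquad
\|v\|'\le2A\|v\|+\lambda^2\|x\|+\eta,
\qquad\text{where }\ \eta:=K(S-R)_++\|\xi\| .
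\]
Here we used that $\|v\|'=\langle v,v'\rangle/\|v\|$ where $v\ne0$, and
that $\|v\|'=0$ almost everywhere on $\{v=0\}$, where $\|v\|$ is minimal.
The weighted distance $u=\lambda\|x\|+\|v\|$ therefore satisfies
$u'\le(\lambda+2A)u+\eta$ and $u_0=0$, whence
\begin{equation}\label{eq:path}
u_t\le e^{(\lambda+2A)t}\int_0^t\eta_s\,ds .
\end{equation}

\medskip\noindent
{\it Step 3.- The source term:}
Choose $R=\frac2a\ln N$. Since $r_+^2\le2a^{-2}e^{ar}$ for every real $r$,
\begin{equation}\label{eq:tail}
\E\big[(S-R)_+^2\big]
\le\frac2{a^2}\,e^{-aR}\sum_{i=1}^N\E\big[e^{a|\V^i|^p}\big]
\le\frac{2M}{a^2N}.
\end{equation}
Now fix $i$ and let $Y^j=H(\Z^i-\Z^j)-H*f_t(\Z^i)$, so that
$\xi^i=\frac1N\sum_jY^j$. Conditionally on $\Z^i$, the $Y^j$ with $j\ne i$
are independent and centred, while $Y^i=-H*f_t(\Z^i)$ is constant (recall
that $H(0)=0$). Thus $Y^1,\dots,Y^N$ are orthogonal in $L^2$. Moreover
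$\E|Y^j|^2\le M$: for $j\ne i$ because a variance is at most the second
moment, and for $j=i$ by Jensen's inequality. Hence $\E|\xi^i|^2\le M/N$,
and together with \eqref{eq:tail} this gives
\begin{equation}\label{eq:source}
\E[\eta_t^2]\le\frac{C_0}N\quad\text{for }0\le t\le T,
\qquad C_0=2M\Big(1+\frac{2K^2}{a^2}\Big).
\end{equation}

\medskip\noindent
{\it Step 4.- Conclusion:}
By symmetry and since $\lambda\ge1$, we have
$\alpha(t)=\E[\|x_t\|^2+\|v_t\|^2]\le\E[u_t^2]$. By \eqref{eq:path}, the
Cauchy--Schwarz inequality in time and \eqref{eq:source},
\[
\alpha(t)\le\frac{C_0\,t^2}N\,e^{2(\lambda+2A)t}.
\]
This proves \eqref{eq:main}, because
$\lambda\le\sqrt{1+K}+\sqrt{(2K/a)\ln N}$.

Finally, $C\sqrt{\ln N}\le\delta\ln N+C^2/(4\delta)$ for any $\delta>0$,
so \eqref{eq:main} implies
\[
\alpha(t)\le Ce^{C^2T/(4\delta)}\,N^{-(1-\delta t)} .
\]
For $\delta=e^{-T}$ we have $1-\delta t\ge e^{-t}\ge e^{-C't}$ on $[0,T]$
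whenever $C'\ge1$, which gives the first bound in \eqref{eq:rates}. The
choice $\delta=\epsilon/T$ gives the second.
\end{proof}

\begin{rem}\label{rem:var}
For {\bf V1}, choose $R=(\frac4a\ln N)^{p/q}$ in Step~3. There is a
constant $c=c(a,p,q)$ such that, on $\{S>R\}$,
\[
(S-R)^2\le S^2\le c\,e^{\frac a2S^{q/p}}\le c\,N^{-2}e^{aS^{q/p}}
\le c\,N^{-2}\sum_ie^{a|\V^i|^q}.
\]
Thus $\E[(S-R)_+^2]\le cM/N$ replaces \eqref{eq:tail}, and Step~4 applies
with $\lambda\le\sqrt{1+K}+\sqrt{KR}$.

For {\bf V2}, oddness was used twice. In Step~1, the bound
$|D^{ij}|\le A(|v^i|+|v^j|)$ now gives \eqref{eq:bv} with $3A$ in place of
$2A$. In Step~3, $Y^i$ is still a function of $\Z^i$, and
$\E|Y^i|^2\le2|H(0)|^2+2M$. Only the constants change.
\end{rem}

\section{Uniqueness and symmetry}\label{sec:sym}

The two symmetry properties recalled before Theorem~\ref{thm:main} are
part of the standard setting, and are used in the same way in \cite{BCC}.
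We check here that they require no extra hypothesis.

Fix the initial points and continuous noise paths, and read \eqref{eq:sys}
and \eqref{eq:nl}, with the curve $(f_t)$ given, as deterministic integral
equations whose integrals converge absolutely. Each has at most one
continuous solution. For \eqref{eq:sys}, apply Steps~1 and~2 to two
solutions, with $\xi=0$ and $R=\max_{t\le T}S_t$. Then $\eta=0$, so $u=0$.
For \eqref{eq:nl}, let $G_t=F+H*f_t$. Combining \eqref{hyp:v} with
\eqref{hyp:x} and integrating against $f_t$, whose $p$-th velocity moment
is bounded by \eqref{hyp:mom}, we find a constant $c$ such that
\[
-(v-w)\cdot\big(G_t(x,v)-G_t(y,w)\big)
\le2A|v-w|^2+c\,(1+|w|^p)\,|x-y|\,|v-w|
\]
wherever the left-hand side is defined. Continuous paths are bounded on
$[0,T]$, so Gronwall's lemma for the squared distance between two
solutions gives uniqueness.

For either equation, the pairs (data, solution) form a Borel subset of a
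Polish space, on which the projection to the data is injective. By the
Lusin--Souslin theorem \cite[Section~15.A]{Kec}, an injective Borel map
from a Borel subset of a Polish space into a Polish space has a Borel
image and a Borel inverse. So the solution is a Borel function of the
data. Writing $\omega^i=(Z^i_0,B^i)$, we have almost surely
\[
\Z^i=\Psi(\omega^i),\qquad
(Z^1,\dots,Z^N)=\Phi(\omega^1,\dots,\omega^N),
\]
where $\Psi$ does not depend on $i$ and, by uniqueness, $\Phi$ commutes
with permutations of the labels. As the $\omega^i$ are independent and
identically distributed, the $\Z^i$ are independent and the pairs
$(Z^i,\Z^i)$ all have the same law.

\begin{thebibliography}{99}

\bibitem{BCC} F.~Bolley, J.~A.~Ca\~nizo and J.~A.~Carrillo,
Stochastic mean-field limit: non-Lipschitz forces and swarming,
\emph{Math. Models Methods Appl. Sci.} 21 (2011), 2179--2210;
arXiv:1009.5166.

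\bibitem{CD} L.-P.~Chaintron and A.~Diez,
Propagation of chaos: a review of models, methods and applications.
II.~Applications, arXiv:2106.14812.

\bibitem{CS} F.~Cucker and S.~Smale,
Emergent behavior in flocks,
\emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{DCBC} M.~R.~D'Orsogna, Y.-L.~Chuang, A.~L.~Bertozzi and
L.~S.~Chayes, Self-propelled particles with soft-core interactions:
patterns, stability, and collapse,
\emph{Phys. Rev. Lett.} 96 (2006), 104302.

\bibitem{Erny} X.~Erny,
Well-posedness and propagation of chaos for McKean--Vlasov equations with
jumps and locally Lipschitz coefficients, arXiv:2102.06472.

\bibitem{GV} N.~J.~Gerber and U.~Vaes,
Uniform-in-time propagation of chaos for the Cucker--Smale model,
arXiv:2501.15517.

\bibitem{HW} S.-Y.~Ha and X.~Wang,
Weak stability and random mean-field limit of the phase-spatially extended
kinetic Cucker--Smale model, arXiv:2607.23906.

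\bibitem{Iac} M.~Iacobelli,
A new perspective on Wasserstein distances for kinetic problems,
\emph{Arch. Ration. Mech. Anal.} 244 (2022), 27--50; arXiv:2104.00963.

\bibitem{Kec} A.~S.~Kechris,
\emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics
156, Springer, 1995.

\bibitem{Laz} D.~Lazarovici,
The Vlasov--Poisson dynamics as the mean field limit of extended charges,
\emph{Comm. Math. Phys.} 347 (2016), 271--289.

\bibitem{LP} D.~Lazarovici and P.~Pickl,
A mean field limit for the Vlasov--Poisson system,
\emph{Arch. Ration. Mech. Anal.} 225 (2017), 1201--1231; arXiv:1502.04608.

\bibitem{Mal} F.~Malrieu,
Logarithmic Sobolev inequalities for some nonlinear PDE's,
\emph{Stochastic Process. Appl.} 95 (2001), 109--132.

\bibitem{NP} R.~Natalini and T.~Paul,
On the mean field limit for Cucker--Smale models, arXiv:2011.12584.

\bibitem{Szn} A.-S.~Sznitman,
Topics in propagation of chaos, in \emph{\'Ecole d'\'Et\'e de
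Probabilit\'es de Saint-Flour XIX--1989}, Lecture Notes in Math. 1464,
Springer, 1991, 165--251.

\end{thebibliography}

\end{document}
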